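\documentclass[a4paper]{amsart}

\usepackage{amsthm, amssymb, amsmath, amsfonts, url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\tri}{| \! | \! |}
\newcommand{\var}{\mathbb{V}\mathrm{ar}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\cN}{\mathcal{N}}
\def\d{{\mathrm{d}}}

\title[A short proof of variance decay]{A short proof of variance decay for the environment viewed by the particle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mourrat proved that, for a random walk among conductances bounded from below, the variance of functionals of the environment viewed by the particle decays polynomially. We give a short proof of his estimates that needs no spectral gap, Nash inequality, heat kernel bound or hitting probability. It rests on the choice of a time at which the solution is almost translation invariant, and on the $\ell^1$ contraction property of the heat equation outside a finite set. For independent conductances, the same argument raises the exponent from $d/2-2$ to $d/2$, in every dimension $d \ge 3$ and with no moment assumption.

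\bigskip
\noindent \textsc{R\'esum\'e.} Nous donnons une preuve courte des estim\'ees de Mourrat sur la d\'ecroissance de la variance pour l'environnement vu par la particule. Elle repose sur le choix d'un instant o\`u la solution est presque invariante par translation, et sur la contraction dans $\ell^1$ de l'\'equation de la chaleur hors d'un ensemble fini. Pour des conductances ind\'ependantes et minor\'ees, elle fournit l'exposant $d/2$ d\`es que $d \ge 3$, sans hypoth\`ese de moment.
\end{abstract}

\maketitle

\section{Introduction}

Seen from far away, a random walk in a stationary heterogeneous medium often looks like a Brownian motion with a deterministic covariance. For reversible walks, the classical route to this statement \cite{KV,DFGW} goes through the ergodicity of the environment viewed by the particle. Ergodicity comes with no rate. To turn the limit theorem into an estimate, one needs to know how quickly this process forgets its starting point.

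Mourrat \cite{M} obtained such rates for conductances that are bounded from below. For any stationary law, he proved that the variance of suitable functionals decays with exponent $\min(d/2,1)$, up to a logarithm when $d=2$. For independent conductances, he reached the exponent $d/2-2$, with no assumption on their upper tail. Gloria, Neukamm and Otto \cite{GNO} later found optimal rates in the uniformly elliptic case. Adapting their approach, de Buyer and Mourrat \cite{BM} gave a short proof of decay with exponent $d/2$ for local functions when $d \ge 3$. That proof requires the conductances to have a second moment, an assumption its authors expected to be unnecessary. Bounded conductances that may approach zero are treated in \cite{GM}. As far as we know, the argument of \cite{M} has remained the only one that allows for arbitrary upper tails.

Let us describe the model. Write $\mathbb{B}^d$ for the set of unoriented nearest-neighbour edges of $\Z^d$, and $x \sim y$ when $\{x,y\} \in \mathbb{B}^d$. An \emph{environment} is an element $\omega$ of $\Omega = [1,+\infty)^{\mathbb{B}^d}$. Translations act by $(\theta_x \omega)_{y,z} = \omega_{x+y,x+z}$, and $\P$ is a translation invariant probability measure on $\Omega$, with expectation $\E$. Given $\omega$, the walk $(X_t)$ jumps from $x$ to $y \sim x$ at rate $\omega_{x,y}$, and $\EE^\omega_x$ denotes expectation for the walk started at $x$. As in \cite{M}, we suppose that the walk does not explode; this is automatic for independent conductances. The \emph{environment viewed by the particle} is the process $(\theta_{X_t}\omega)_{t \ge 0}$. For a measurable $f : \Omega \to \R$, we set
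$$
f_t(\omega) = \EE^\omega_0[f(\theta_{X_t}\omega)].
$$
We define $f^\circ_t$ in the same way from the simple random walk, whose jump rates all equal $1$. The problem is to bound $\E[(f_t)^2]$.

The proof in \cite{M} has two stages. First, following \cite{L,BZ}, a spectral gap on boxes is turned into a Nash inequality, and then into a differential inequality which involves averages of $f_t$ over boxes. Second, these averages are decomposed into martingale increments. The increments are estimated by hitting probabilities, which are in turn compared with occupation times of the clusters of a dependent site percolation. The proof in \cite{BM} relies instead on the Efron--Stein inequality, Duhamel's formula, a uniform heat kernel bound and a Gronwall-type lemma.

We replace the two stages of \cite{M} by two observations.
\begin{enumerate}
\item At a time $s$ that maximizes $s^{d/2}\E[(f_s)^2]$, the function $f_s$ has small energy. By the triangle inequality, it is then comparable to its own average over a box of side of order $\sqrt{s}$.
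\item If a few conductances are resampled, the solutions before and after the change satisfy the same heat equation outside a finite set. The $\ell^1$ norm of their difference on the complement of this set can only grow through the flux across its boundary.
\end{enumerate}
Bounding the flux by a constant gives the exponent $d/2-2$ at once. Since the flux is a gradient, it actually decays in time, and taking this into account gives the exponent $d/2$.

Several ingredients are borrowed. The use of box averages, the idea of enclosing large conductances in a subcritical cluster, and the comparison of resolvents in Section~\ref{s:simple} come from \cite{M}. Cutting at the length scale $\sqrt{s}$ is in the spirit of Schonbek's Fourier splitting \cite{S}. Resampling combined with Duhamel's formula, and closing an estimate on a weighted supremum in time, are ideas of \cite{GNO,BM}. An interpolation close to that of Section~\ref{s:half} is used in \cite{GM} to handle sums over random sets. No result of these papers is used in the proofs. Besides the spectral theorem and basic facts on Markov chains, we only quote the Efron--Stein inequality.

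\section{Statement of the main results}
\label{s:statement}

The last two theorems below require the following hypothesis.

\smallskip
\noindent \textbf{Assumption $(\mathfrak{I})$:} $\P$ is a product measure with identical marginals.
\smallskip

\noindent Under this assumption, we fix a number $M \ge 1$ such that
\begin{equation}
\label{defM}
\P[\omega_b > M] \le \frac{1}{4d} \qquad (b \in \mathbb{B}^d).
\end{equation}

We keep the functionals of \cite{M}. With $B_n = \{-n,\ldots,n\}^d$, put
$$
S_n(f) = \sum_{x \in B_n} f \circ \theta_x, \qquad \cN(f) = \sup_{n \ge 0} \frac{\E[S_n(f)^2]}{|B_n|}.
$$
The choice $n = 0$ shows that $\E[f^2] \le \cN(f)$. For an edge $b$, let $|\nabla f|(b)$ be the supremum of $|f(\omega)-f(\omega')|$ over the pairs of environments in the support of $\P$ that agree off $b$, and put
$$
\tri f \tri = \sum_{b \in \mathbb{B}^d} |\nabla f|(b), \qquad \rN(f) = \tri f \tri^2 + \|f\|_\infty^2.
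$$
Finally, $\ln_+(t) = \max(1,\ln t)$. The next three statements are Theorems 2.1, 2.2 and 2.3 of \cite{M}.

\begin{thm}
\label{t:simple}
If $\cN(f) < +\infty$, then $\E[(f^\circ_t)^2] \le 4 d^d \, \cN(f) \, t^{-d/2}$ for all $t > 0$.
\end{thm}

\begin{thm}
\label{t:stationary}
Let $\cN(f) < +\infty$. With a constant $C$ depending only on $d$, one has for all $t > 0$
$$
\E[(f_t)^2] \le C \, \cN(f) \times
\begin{cases}
t^{-1/2} & \text{if } d = 1, \\
t^{-1} \ln_+(t) & \text{if } d = 2, \\
t^{-1} & \text{if } d \ge 3,
\end{cases}
$$
and, when $d \ge 3$, $\int_0^{+\infty} \E[(f_t)^2] \, \d t \le C \, \cN(f)$.
\end{thm}

\begin{thm}
\label{t:indep}
Assume $(\mathfrak{I})$ and $d \ge 5$. Let $\rN(f) < +\infty$ and $\E[f] = 0$. With a constant $C$ depending only on $d$ and $M$, one has for all $t > 0$
$$
\E[(f_t)^2] \le C \, \frac{\rN(f)}{t^{d/2-2}}.
$$
\end{thm}

One more step removes the loss in the exponent.

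\begin{thm}
\label{t:half}
Assume $(\mathfrak{I})$ and $d \ge 3$. Let $\rN(f) < +\infty$ and $\E[f] = 0$. With a constant $C$ depending only on $d$ and $M$, one has for all $t > 0$
$$
\E[(f_t)^2] \le C \, \frac{\rN(f)}{t^{d/2}}.
$$
\end{thm}

\noindent \textbf{Remarks.} In \cite{M}, the constant of Theorem~\ref{t:indep} is uniform over the laws such that $\P[\sum_{y \sim 0} \omega_{0,y} > \eta] < (2d)^{-(2d+1)}$, for a given $\eta$. Such laws satisfy \eqref{defM} with $M = \eta$, so this uniformity is preserved. Theorem~\ref{t:half}, which we have not found in the literature, confirms for bounded functions that the moment assumption of \cite{BM} can be dropped. It does not contain the result of \cite{BM}, whose right-hand side involves only the $L^2$ norm of $f$ and the size of its support.

Section~\ref{s:box} reduces all four theorems to bounds on $\cN$. Section~\ref{s:simple} deduces Theorems~\ref{t:simple} and~\ref{t:stationary}, and is not used afterwards. Theorem~\ref{t:indep} is proved in Section~\ref{s:resampling}, and Theorem~\ref{t:half} in Section~\ref{s:half}.

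\smallskip
\noindent \textbf{Further notation.} We write $(\cdot,\cdot)$ and $\|\cdot\|_2$ for the scalar product and norm of $L^2(\P)$, $(e_1,\ldots,e_d)$ for the canonical basis of $\Z^d$, and $|x| = \sum_i |x_i|$. The value of $C$ may change from line to line. It depends only on $d$, and also on $M$ from Section~\ref{s:resampling} onwards.

The transition probabilities $p_t^\omega(x,y)$ of the walk are symmetric. Hence $f \mapsto f_t$ is a strongly continuous semigroup of self-adjoint contractions of $L^2(\P)$, which preserves the mean. We write $f_t = e^{-tH} f$ with $H \ge 0$, and likewise $f^\circ_t = e^{-tH^\circ} f$, where $H^\circ$ is bounded. For $g$ in the domain of $H$, which includes $g = f_s$ with $s > 0$, we set $\cE(g) = (g,Hg)$. The lower bound on the conductances enters only through the inequality
\begin{equation}
\label{forms}
\sum_{i=1}^d \|g \circ \theta_{e_i} - g\|_2^2 = (g,H^\circ g) \le \cE(g).
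\end{equation}
This needs no moment assumption. Indeed,
$$
(g,g-g_h) = \frac12 \, \E \Big[ \sum_{x \in \Z^d} p^\omega_h(0,x) \, (g(\theta_x\omega) - g(\omega))^2 \Big].
$$
Divide by $h$, keep the terms with $x \sim 0$, for which $p^\omega_h(0,x)/h \to \omega_{0,x} \ge 1$ as $h \to 0$, and apply Fatou's lemma.

\section{From box averages to variance decay}
\label{s:box}

\begin{prop}
\label{p:box}
Every $f \in L^2(\P)$ satisfies, for all $t > 0$,
$$
t^{d/2} \, \|f_t\|_2^2 \le 4 d^d \sup_{0 \le s \le t} \cN(f_s).
$$
The same is true of $f^\circ_t$.
\end{prop}

\begin{proof}
Let $s > 0$ be a point of $[0,t]$ at which $s^{d/2} \|f_s\|_2^2$ is maximal, and let $g = f_s$. The derivative at this point is nonnegative. Since $\partial_s \|f_s\|_2^2 = -2\cE(f_s)$, this means that
$$
\cE(g) \le \frac{d}{4s} \, \|g\|_2^2.
$$
Take $n = \lfloor \sqrt{s}/d \rfloor$. For $x \in B_n$, the triangle inequality along a lattice path from $0$ to $x$ and \eqref{forms} give
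$$
\|g \circ \theta_x - g\|_2 \le n \sum_{i=1}^d \|g \circ \theta_{e_i} - g\|_2 \le n \sqrt{d \, \cE(g)} \le \frac12 \, \|g\|_2.
$$
Summing over $x \in B_n$, we find $\|S_n(g)\|_2 \ge |B_n| \, \|g\|_2/2$. As $2n+1 \ge \sqrt{s}/d$,
$$
4 \, \cN(g) \ge |B_n| \, \|g\|_2^2 \ge d^{-d} s^{d/2} \|f_s\|_2^2 \ge d^{-d} t^{d/2} \|f_t\|_2^2.
$$
For $f^\circ_t$, replace $H$ by $H^\circ$.
\end{proof}

\section{The simple random walk and a comparison of resolvents}
\label{s:simple}

\begin{proof}[Proof of Theorem~\ref{t:simple}]
The contraction $e^{-sH^\circ}$ commutes with translations, hence with $S_n$. Thus $\cN(f^\circ_s) \le \cN(f)$, and Proposition~\ref{p:box} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stationary}]
Let $\mu > 0$ and $g = (\mu+H)^{-1} f$. Using \eqref{forms} and then completing the square, we get
\begin{align*}
(f,(\mu+H)^{-1}f) & = 2(f,g) - (g,(\mu+H)g) \\
& \le 2(f,g) - (g,(\mu+H^\circ)g) \le (f,(\mu+H^\circ)^{-1}f).
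\end{align*}
By the spectral theorem, this is the first inequality in
\begin{equation}
\label{laplace}
\int_0^{+\infty} e^{-2\mu s} \|f_s\|_2^2 \, \d s \le \int_0^{+\infty} e^{-2\mu s} \|f^\circ_s\|_2^2 \, \d s \le C \, \cN(f) \int_0^{+\infty} \frac{e^{-2\mu s} \, \d s}{\max(1,s^{d/2})}.
\end{equation}
The second follows from Theorem~\ref{t:simple} and $\|f^\circ_s\|_2^2 \le \|f\|_2^2 \le \cN(f)$. Choose $\mu = 1/(2t)$. Since $\|f_s\|_2$ is nonincreasing, the left-hand side of \eqref{laplace} is at least $e^{-1} t \|f_t\|_2^2$. The last integral is at most $C\sqrt{t}$ if $d = 1$, $C \ln_+(t)$ if $d = 2$, and $C$ if $d \ge 3$. This proves the three pointwise bounds. Letting $\mu \to 0$ in \eqref{laplace} gives the integral bound.
\end{proof}

\section{A resampling method}
\label{s:resampling}

From now on, $(\mathfrak{I})$ is in force. For $z \in \Z^d$, let $\omega^z$ be obtained from $\omega$ by replacing the conductances of the $d$ edges $\{z,z+e_i\}$ with independent copies. The symbols $\P$, $\E$ and $\|\cdot\|_2$ now refer to the enlarged probability space. The Efron--Stein inequality (\cite{ES}; see \cite[Theorem~3.1]{BLM}) states that every square integrable function $G$ of the environment satisfies
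\begin{equation}
\label{efronstein}
\var(G) \le \frac12 \sum_{z \in \Z^d} \E\big[(G(\omega) - G(\omega^z))^2\big].
\end{equation}
(The usual statement, for finitely many variables, extends to this one by conditioning and martingale convergence.) For $g : \Omega \to \R$, define the random field
$$
\delta g(x) = g(\theta_x \omega) - g(\theta_x \omega^0) \qquad (x \in \Z^d),
$$
and write $\|\delta g\|_{\ell^1} = \sum_x |\delta g(x)|$.

\begin{lem}
\label{l:es}
If $g \in L^2(\P)$ and $\E[g] = 0$, then $\cN(g) \le \frac12 \, \E\big[\|\delta g\|_{\ell^1}^2\big]$.
\end{lem}

\begin{proof}
The pair $(\theta_z\omega, \theta_z \omega^z)$ has the same law as $(\omega,\omega^0)$. Therefore \eqref{efronstein}, applied to $G = S_n(g)$, gives
$$
2\,\E[S_n(g)^2] \le \E\Big[ \sum_{z \in \Z^d} \Big( \sum_{x \in B_n} |\delta g(x-z)| \Big)^2 \Big].
$$
Each inner sum is at most $\|\delta g\|_{\ell^1}$, and their total over $z$ is $|B_n| \, \|\delta g\|_{\ell^1}$.
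\end{proof}

To estimate $\|\delta f_t\|_{\ell^1}$, we enclose the resampled edges in a set whose boundary carries only moderate conductances. Call an edge $b$ \emph{heavy} if $\omega_b > M$. Let $A$ be the set of sites that can be reached from $0$ using heavy edges and the $d$ resampled edges $\{0,e_i\}$. On a self-avoiding path of this kind, every edge except possibly the first is heavy. Counting paths and using \eqref{defM}, we obtain
\begin{equation}
\label{peierls}
\P[x \in A] \le \sum_{l \ge |x|} (2d)^l (4d)^{1-l} = 8d \, 2^{-|x|}.
\end{equation}
In particular,
\begin{equation}
\label{sizeA}
\E[|A|^2]^{1/2} \le \sum_{x \in \Z^d} \P[x \in A]^{1/2} \le C,
\end{equation}
and by translation invariance, all clusters of heavy edges are almost surely finite.

\begin{prop}
\label{p:l1}
Let $\rN(f) < +\infty$, and set $\Gamma_s(x) = \sum_{y \sim x} |\delta f_s(y) - \delta f_s(x)|$. Almost surely, for all $t \ge 0$,
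$$
\|\delta f_t\|_{\ell^1} \le \tri f \tri + 2 \|f\|_\infty |A| + M \int_0^t \sum_{x \in A} \Gamma_s(x) \, \d s.
$$
\end{prop}

\begin{proof}
Write $w_s = \delta f_s$ and $V = \Z^d \setminus A$. Since $|w_t| \le 2\|f\|_\infty$, the sites of $A$ contribute at most $2\|f\|_\infty |A|$ to $\|w_t\|_{\ell^1}$. It remains to sum over $V$.

The function $u_s(x) = f_s(\theta_x\omega) = \EE^\omega_x[f(\theta_{X_s}\omega)]$ solves the backward equation
$$
\partial_s u_s(x) = \sum_{y \sim x} \omega_{x,y} (u_s(y) - u_s(x)),
$$
and the same holds with $\omega^0$ in place of $\omega$. The two environments agree on every edge that touches $V$. Subtracting the two equations, we get for $x \in V$
$$
\partial_s w_s(x) = \sum_{y \sim x, \, y \in V} \omega_{x,y} (w_s(y) - w_s(x)) + h_s(x),
$$
where
$$
h_s(x) = \sum_{y \sim x, \, y \in A} \omega_{x,y} (w_s(y) - w_s(x)).
$$
No edge between $A$ and $V$ is heavy, so $\sum_{x \in V} |h_s(x)| \le M \sum_{y \in A} \Gamma_s(y)$.

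Let $Y$ be the walk on $V$ with rates $\omega_{x,y}$, jumps into $A$ being suppressed, and let $q_t$ be its transition kernel. This walk does not explode: it crosses non-heavy edges at rate at most $2dM$, and between two such crossings it stays in a finite cluster. The process $w_{t-r}(Y_r) + \int_0^r h_{t-v}(Y_v) \, \d v$, $0 \le r \le t$, is a bounded local martingale. Taking expectations yields Duhamel's formula
$$
w_t(x) = \sum_{y \in V} q_t(x,y) w_0(y) + \int_0^t \sum_{y \in V} q_{t-s}(x,y) h_s(y) \, \d s \qquad (x \in V).
$$
The kernel is symmetric, so $\sum_{x \in V} q_t(x,y) = 1$, and hence
$$
\sum_{x \in V} |w_t(x)| \le \|w_0\|_{\ell^1} + M \int_0^t \sum_{y \in A} \Gamma_s(y) \, \d s.
$$
Finally, $\theta_x\omega$ and $\theta_x\omega^0$ differ only on the edges $\{-x,-x+e_i\}$. Changing these one at a time and summing over $x$ gives $\|w_0\|_{\ell^1} \le \tri f \tri$.
\end{proof}

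\begin{proof}[Proof of Theorem~\ref{t:indep}]
Since $\Gamma_s(x) \le 8d\|f\|_\infty$, Proposition~\ref{p:l1} gives
$$
\|\delta f_t\|_{\ell^1} \le \tri f \tri + (2 + 8dMt) \, \|f\|_\infty \, |A|.
$$
By Lemma~\ref{l:es} and \eqref{sizeA}, it follows that $\cN(f_t) \le C \, \rN(f) (1+t)^2$. Proposition~\ref{p:box} now proves the theorem for $t \ge 1$. For $t < 1$, it suffices to note that $\|f_t\|_2^2 \le \rN(f)$.
\end{proof}

\section{The exponent $d/2$}
\label{s:half}

The factor $(1+t)^2$ above came from bounding $\Gamma_s$ by a constant. We now use the fact that $\Gamma_s$ is also controlled by the energy.

\begin{proof}[Proof of Theorem~\ref{t:half}]
We may assume that $\rN(f) = 1$. Both $\omega$ and $\omega^0$ have law $\P$, so \eqref{forms} gives $\|\Gamma_s(x)\|_2 \le 4d \, \cE(f_s)^{1/2}$. We also have $\Gamma_s(x) \le 8d$. Using $\min(a,b) \le a^{1/9} b^{8/9}$, we find
$$
\|\1_{\{x \in A\}} \Gamma_s(x)\|_2 \le 8d \, \min\big(\P[x \in A], \cE(f_s)\big)^{1/2} \le 8d \, \P[x \in A]^{1/18} \, \cE(f_s)^{4/9}.
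$$
This is summable in $x$ by \eqref{peierls}. Lemma~\ref{l:es}, Proposition~\ref{p:l1}, the bound \eqref{sizeA} and Minkowski's inequality therefore give
\begin{equation}
\label{feedback}
\cN(f_t)^{1/2} \le C + C \int_0^t \cE(f_s)^{4/9} \, \d s.
\end{equation}

Fix $T > 0$, and define the finite number $\tau$ by $\tau^{d/2} = \sup_{t \le T} t^{d/2} \|f_t\|_2^2$. The spectral theorem and the inequality $\lambda e^{-\lambda s} \le 1/s$ show that, for $0 < s \le T$,
$$
\cE(f_s) \le \frac{\|f_{s/2}\|_2^2}{s} \le \frac{1}{s} \, \min\Big(1, \frac{2\tau}{s}\Big)^{d/2}.
$$
Since $\frac49 (1 + \frac d2) > 1$ when $d \ge 3$, splitting the integral at $s = 2\tau$ gives
$$
\int_0^T \cE(f_s)^{4/9} \, \d s \le C \tau^{5/9}.
$$
Inserting this in \eqref{feedback} and applying Proposition~\ref{p:box} to each $t \le T$, we arrive at
$$
\tau^{d/2} \le C \, (1 + \tau^{10/9}).
$$
As $d/2 > 10/9$, the number $\tau$ is bounded by a constant that depends only on $d$ and $M$. Since $T$ was arbitrary, the theorem follows.
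\end{proof}

\end{document}
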